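\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{booktabs}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\THR}{\mathrm{THR}}
\newcommand{\TB}{\mathrm{TwoBlock}}
\newcommand{\MB}{\mathrm{ManyBlock}}

\title{$1.63$-Approximation for Switch Scheduling with Setup Delays\\ via Block Allocation and Iterated Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a $1.63$-approximation for Preemptive Bipartite Scheduling, the problem of sending given demands through a switch that stops for time $d$ whenever it is reconfigured. The best previous ratio was $2$, or $2-\frac{1}{d+1}$ for integral data. We also compute schedules of cost $(1+\epsilon)\OPT+O(\epsilon^{-3}\log\frac1\epsilon)\cdot d$ in fully polynomial time. Some additive term is necessary unless $\mathbb{P}=\mathbb{NP}$. For maximizing throughput in a fixed time window, we pass the ratio $1-1/e$ and reach $1-\epsilon$ on long windows. The algorithms allocate edges to blocks of equally long slots, following the approach of Rohwedder and Schnaars to Coflow Scheduling.
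\end{abstract}

\section{Introduction}
Preemptive Bipartite Scheduling (PBS) models a circuit switch, which connects senders to receivers by one matching at a time and transmits nothing while the matching is being changed. The problem arose in satellite communication \cite{GW85}. It returned with optical switches \cite{TD03,LH03}, which are now studied for data centers and machine learning clusters \cite{BAV16,LQKL26}. Frequent reconfiguration wastes time on delays, whereas rare reconfiguration leaves ports idle.

Formally, an instance consists of a bipartite graph $G=(V,E)$, a demand $w_e>0$ for every edge, and a delay $d>0$. A \emph{slot} is a matching $M_i$ together with a length $t_i\ge0$, and a \emph{schedule} is a list of slots. Its \emph{cost} is $\sum_i(t_i+d)$, and it \emph{serves} the amount $\min\{w_e,\sum_{i:e\in M_i}t_i\}$ on edge $e$. A schedule is \emph{complete} if it serves all demands in full. PBS asks for a complete schedule of minimum cost. In the throughput version we are given a budget $T$ on the cost and maximize the total amount served.

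Without delays, PBS is the preemptive open shop problem and can be solved exactly \cite{GS76}. With delays, Crescenzi, Deng, and Papadimitriou \cite{CDP01} showed that no ratio below $7/6$ is possible unless $\mathbb{P}=\mathbb{NP}$. Several $2$-approximations are known \cite{CDP01,LH03}. Afrati et al.\ \cite{AABM05} obtained $2-\frac1{d+1}$ for integral data, which tends to $2$ as the unit of time is refined. A related line of work bounds the speedup that a switch needs for worst-case traffic \cite{TD03,WYHL09}. If demands cannot be split, one arrives at Max Edge Coloring, for which Lucarelli and Milis \cite{LM11} gave a $1.74$-approximation on bipartite graphs. For throughput, the greedy algorithm of \cite{BAV16} approaches the ratio $1-1/e$ when $T\gg d$, and Schwartz, Singh, and Yazdanbod \cite{SSY19} achieve $1-1/e-\epsilon$ on all instances.

To our knowledge, it has remained open whether PBS admits any constant ratio below $2$, even when $\OPT$ is much larger than $d$. We answer this question affirmatively, and show that in the latter regime the ratio can be made arbitrarily close to $1$.

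\subsection{Our Contribution}
All of our algorithms are deterministic. We prove the following theorems.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
PBS admits a polynomial time $1.63$-approximation algorithm.
\end{restatable}

\begin{restatable}{theorem}{thmasym}\label{thm:asym}
For $\epsilon\in(0,\frac12]$, a complete schedule of cost at most
\[(1+\epsilon)\,\OPT+O\big(\epsilon^{-3}\log\tfrac1\epsilon\big)\cdot d\]
can be computed in time polynomial in the input size and $1/\epsilon$.
\end{restatable}

By the hardness result of \cite{CDP01}, the additive term cannot be removed. The algorithm behind Theorem \ref{thm:asym} also applies to throughput.

\begin{restatable}{theorem}{thmthr}\label{thm:thr}
There are absolute constants $C,\delta>0$ such that the throughput version admits
\begin{itemize}
\item[a)] for $\epsilon\in(0,\frac12]$, a $(1-\epsilon)$-approximation in time polynomial in the input size and $1/\epsilon$, whenever $T\ge C\epsilon^{-4}\log(1/\epsilon)\cdot d$;
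\item[b)] a polynomial time $(1-1/e+\delta)$-approximation on all instances.
\end{itemize}
\end{restatable}

Table \ref{tab:results} compares these guarantees with earlier ones. The constant $\delta$ is small and we do not optimize it. The exact approximability of PBS, now between $7/6$ and $1.63$, remains open.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\hskip 5\tabcolsep}l@{\hskip 5\tabcolsep}l}\toprule
Setting & Previous & This work\\\midrule
PBS & $2$ \cite{CDP01,LH03} & $1.63$\\
PBS, $\OPT\gg d$ & $2$ \cite{CDP01,LH03} & $1+\epsilon$\\
PBS, integral slot lengths & $2-\frac1{d+1}$ \cite{AABM05} & $<1.87$ for every $d$\\
Throughput & $1-1/e-\epsilon$ \cite{SSY19} & $1-1/e+\delta$\\
Throughput, $T\gg d$ & $1-1/e-\epsilon$ \cite{BAV16} & $1-\epsilon$\\\bottomrule
\end{tabular}
\caption{Approximation ratios for switch scheduling with delay $d$.}\label{tab:results}
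\end{table}

Our starting point is an idea of Rohwedder and Schnaars \cite{RS25}, developed further in \cite{RS26,CFK26}. They group time slots into blocks and allocate edges to blocks with a linear program. Iterated rounding in the style of Beck and Fiala \cite{BF81} then overloads each block only slightly, and K\H{o}nig's theorem turns each block into matchings. In their setting the blocks are determined by deadlines, and each edge needs one slot. In ours a block consists of all slots of one length, the block sizes have to be chosen, and an edge may combine slots from many blocks.

For Theorem \ref{thm:asym} we let parts of edges choose \emph{configurations} of slots, as in bin packing \cite{FL81}, and run the iterated rounding with load measured in time. Its additive loss is too large when $\OPT$ is a small multiple of $d$. For Theorem \ref{thm:main} we therefore use only two blocks, which makes the allocation LP integral. Cutting demands into full pieces and residues is standard \cite{TD03,LH03,WYHL09}, and degree-constrained subgraphs are used in a similar role in \cite{LM11}. The new step is a fractional allocation built from an optimal schedule, which may have served a single residue in many short slots.

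\subsection{Organization}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:frame} states the guarantees of our two allocation algorithms and derives Theorem \ref{thm:main}. These guarantees are proved in Section \ref{sec:alloc}, and Theorem \ref{thm:asym} in Section \ref{sec:asym}. The appendix treats throughput and integral slot lengths.

\section{Preliminaries}\label{sec:prelim}
We write $[k]=\{1,\dots,k\}$ and $x(I)=\sum_{i\in I}x_i$. All data are rational and encoded in binary, and parallel edges are allowed. Let $\Delta$ be the maximum degree of $G$, and let $W=\max_v\sum_{e\ni v}w_e$. We denote by $\THR(T)$ the largest total amount served by a schedule of cost at most $T$. In Sections \ref{sec:frame} and \ref{sec:alloc} we scale time so that $d=1$.

We need two facts from linear programming \cite{Sch03}. First, the incidence matrix of a bipartite graph is totally unimodular. A feasible system of integral lower and upper bounds on edge values and on their sums at vertices therefore has an integral solution, which can be found in polynomial time. Second, if an LP has nonnegative variables and $s$ further constraints, then each of its vertices has at most $s$ positive entries. Slots are produced by the following theorem.

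\begin{theorem}[\cite{Kon16}]\label{thm:koenig}
The edges of a bipartite multigraph of maximum degree at most $k$ can be partitioned into $k$ matchings.
\end{theorem}

The partition can be computed in polynomial time. This remains true for multiplicities given in binary, in which case the output lists polynomially many matchings and how often each is repeated \cite{GS76,Sch03}. Repetitions of a matching can be merged into one slot, which only lowers the cost.

\section{Algorithmic Framework}\label{sec:frame}

\subsection{Blocks and Allocations}
A \emph{block} is a group of $k$ slots of a common length $q$, and it costs $k(1+q)$. An \emph{allocation} gives each edge an integral number of slots in each block. Suppose that at every vertex these numbers sum to at most the size of the block. Then Theorem \ref{thm:koenig}, applied to each block separately, realizes the allocation as a schedule.

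With one block, edge $e$ needs $\lceil w_e/q\rceil$ slots, so the cost is at most $(1+q)(W/q+\Delta)$. Every complete schedule has at least $\Delta$ slots and total length at least $W$. Taking $q=1$ and undoing the scaling gives the well-known bounds
\begin{equation}\label{eq:simple}
W+d\Delta\ \le\ \OPT\ \le\ 2(W+d\Delta).
\end{equation}
A single block cannot beat the factor $2$. Consider a star with one edge of demand $n$ and $n$ edges of negligible demand. The optimum is about $2n$, while a block of length $q$ costs at least $(1+q)(n/q+n)\ge4n$.

\subsection{Two Allocation Algorithms}
The first algorithm, $\TB^q$, has one block of length $q$ and one block of a shorter length that it chooses itself. Its guarantee refers to an arbitrary complete schedule with slot lengths $t_1,\dots,t_k>0$. Write
\begin{equation}\label{eq:split}
t_i=f_iq+x_i\quad\text{with } f_i\in\mathbb{Z}_{\ge0},\ x_i\in(0,q],\qquad F=\sum_i f_i,\qquad \sigma=\sum_i x_i .
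\end{equation}
This schedule costs $qF+k+\sigma$. For $h\in\{0,\dots,k\}$ define
\[
g(h)\ =\ hq+(k-h)\,\frac{\sigma}{\max\{h,1\}} .
\]

\begin{restatable}{lemma}{lemtwo}\label{lem:two}
For rational $q>0$, the algorithm $\TB^q$ runs in polynomial time and returns a complete schedule. For every complete schedule as in \eqref{eq:split} and every $h\in\{0,\dots,k\}$, the cost of the output is at most $(1+q)F+k+g(h)$.
\end{restatable}

One can read this bound as follows. Each slot of the given schedule is replaced by $f_i$ slots of length $q$ and one further slot. Of these $k$ further slots, $h$ are long and the others are short. Making more of them long allows the rest to be shorter.

The second algorithm, $\MB^\epsilon$, uses a fine range of lengths and pays for the rounding with a few extra slots in each block.

\begin{restatable}{lemma}{lemmany}\label{lem:many}
Let $1/\epsilon\ge2$ be an integer and $T>0$. In time polynomial in the input size, $T$, and $1/\epsilon$, the algorithm $\MB^\epsilon$ returns a schedule that serves at least $\THR(T)$, has slot lengths at most $1/\epsilon$, and costs at most
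\[(1+5\epsilon)\,T+O\big(\epsilon^{-3}\log\tfrac1\epsilon\big).\]
\end{restatable}

\subsection{Balancing the Block Sizes}
To apply Lemma \ref{lem:two} we have to find a good value of $h$.

\begin{lemma}\label{lem:balance}
Let $\rho=0.63$ and $q=1/\rho$. For every integer $k\ge1$ and every $\sigma>0$, some $h\in\{0,\dots,k\}$ satisfies
\begin{equation}\label{eq:goal}
g(h)\ \le\ \rho k+(1+\rho)\sigma .
\end{equation}
\end{lemma}
\begin{proof}
Put $A=k/(2+\rho)$ and $B=\sigma/\rho$. For $h\ge1$, expanding both sides shows that
\[
g(h)-\rho k-(1+\rho)\sigma\ =\ \frac{\rho(2+\rho)}{h}\left((A-h)(B-h)-\Big(1-\frac1{\rho^2(2+\rho)}\Big)h^2\right).
\]
We have $\rho^2(2+\rho)=1.043847>\frac{24}{23}$. Hence $h\in[k]$ satisfies \eqref{eq:goal} whenever
\begin{equation}\label{eq:hpos}
(A-h)(B-h)\ \le\ h^2/24 .
\end{equation}
Since $g(0)=k\sigma$, the value $h=0$ satisfies \eqref{eq:goal} whenever
\begin{equation}\label{eq:hzero}
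(k-1.63)\,B\ \le\ k .
\end{equation}

Let $n=\lfloor A\rfloor$, so that $n+1\le k$. If $B\ge n+1$, take $h=n+1$. If $B\le n$, then $n\ge1$ and we take $h=n$. In both cases the left side of \eqref{eq:hpos} is at most zero. From now on assume $n<B<n+1$.

Suppose that $n\ge2$. The midpoint $c=(A+B)/2$ lies in $[n,n+1]$, so some $h\in\{n,n+1\}$ has $|c-h|\le h/(2n+1)\le h/5$. Then $(A-h)(B-h)\le(c-h)^2\le h^2/25$, which gives \eqref{eq:hpos}.

Suppose finally that $n\le1$. Then $k\le5$ and $B<2$. Inequality \eqref{eq:hzero} holds if $k\le3$, and also if $k=4$ and $B\le\frac53$. In the two remaining cases we take $h=2$, for which the right side of \eqref{eq:hpos} is $\frac16$. If $k=4$ and $B>\frac53$, then $A>1.5$ and the left side is below $\frac12\cdot\frac13$. If $k=5$, then $A>1.9$ and $B>1$, so the left side is below $\frac1{10}$.
\end{proof}

\subsection{Main Theorem}
\thmmain*
\begin{proof}
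Run $\TB^q$ with $q=1/\rho$ and $\rho=0.63$. Take an optimal schedule, delete its slots of length zero, and write the others as in \eqref{eq:split}. Note that $1+q=(1+\rho)q$. By Lemmas \ref{lem:two} and \ref{lem:balance}, the output costs at most
\[
(1+q)F+k+\rho k+(1+\rho)\sigma\ =\ (1+\rho)(qF+k+\sigma)\ =\ 1.63\cdot\OPT.\qedhere
\]
\end{proof}

If $h$ could be fractional, the condition $\rho^2(2+\rho)\ge1$ would suffice and the ratio would be the golden ratio $1.618\ldots$ The integrality of $h$ thus costs little.

\section{Integral Block Allocations}\label{sec:alloc}
This section describes the two algorithms and proves Lemmas \ref{lem:two} and \ref{lem:many}.

\subsection{Two Blocks without Rounding Loss}
Cut the demand of edge $e$ into $n_e=\lceil w_e/q\rceil$ \emph{pieces}. All of them have length $q$, except that the last may be shorter. For $r\in[0,q)$, the number of pieces longer than $r$ is
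\[
b_e(r)\ =\ \Big\lceil\frac{w_e-r}{q}\Big\rceil\ \in\ \{n_e-1,\ n_e\}.
\]
We use $k_1$ slots of length $q$ and $k_2$ slots of length $r$. The variable $z_e$ counts the pieces of $e$ that are placed in the first block.
\begin{equation}\tag{LP 2}\label{lp:two}
\begin{aligned}
b_e(r)\ \le\ z_e\ &\le\ n_e &&\forall e\in E\\
\textstyle\sum_{e\ni v}z_e\ &\le\ k_1 &&\forall v\in V\\
\textstyle\sum_{e\ni v}(n_e-z_e)\ &\le\ k_2 &&\forall v\in V
\end{aligned}
\end{equation}
If this system is feasible for integers $k_1,k_2\ge0$, it has an integral solution by total unimodularity. Give edge $e$ exactly $z_e$ slots in the first block and $n_e-z_e$ in the second. Every piece then fits into its slot, and we obtain a complete schedule of cost at most
\begin{equation}\label{eq:twocost}
k_1(1+q)+k_2(1+r).
\end{equation}
The algorithm $\TB^q$ minimizes \eqref{eq:twocost} over all feasible triples $(r,k_1,k_2)$ and returns the corresponding schedule.

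\lemtwo*
\begin{proof}
The system depends on $r$ only through the set of last pieces of length at most $r$. It therefore suffices to try $r=0$ and the lengths of the last pieces that are shorter than $q$. Since $n_e-z_e\le1$, it suffices to try $k_2\le\Delta$. For fixed $r$ and $k_2$, binary search finds the least feasible $k_1$, if there is one. So the running time is polynomial.

For the cost bound, let $I_e\subseteq[k]$ be the set of slots containing $e$ in the given schedule. These sets are disjoint for the edges at any one vertex. Completeness gives
\begin{equation}\label{eq:cover}
w_e\ \le\ q\,f(I_e)+x(I_e)\qquad\text{and hence}\qquad n_e\ \le\ f(I_e)+|I_e| .
\end{equation}
Thus $z_e=n_e$ is feasible for the triple $(0,F+k,0)$. Its cost is $(1+q)F+k+kq$.

Now fix $h$ and set $r=\sigma/\max\{h,1\}$. If $r\ge q$, then $g(h)\ge kq$ and we are done. So assume $r<q$. We first construct $y\in[0,1]^k$ with $y([k])=h$ and
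\begin{equation}\label{eq:y}
\Big\lceil\frac{x(I)-r}{q}\Big\rceil\ \le\ y(I)\qquad\text{for all }I\subseteq[k].
\end{equation}
If $h=0$, then $r=\sigma\ge x(I)$ and $y=0$ works. If $h\ge1$, start from $y_i=\min\{1,x_i/r\}$. These values sum to at most $\sigma/r=h\le k$, so we can raise them within $[0,1]$ until their sum is $h$.

To verify \eqref{eq:y} for $h\ge1$, note that every $s\ge0$ satisfies $\lceil(s-r)/q\rceil\le s/r$. Indeed, if the left side equals $n\ge1$, then $s>r+(n-1)q\ge nr$. Split $I$ into $I'=\{i\in I:x_i>r\}$ and $I''=I\setminus I'$. As $x_i\le q$ for all $i$, we get
\[
\Big\lceil\frac{x(I)-r}{q}\Big\rceil\ \le\ |I'|+\Big\lceil\frac{x(I'')-r}{q}\Big\rceil\ \le\ |I'|+\frac{x(I'')}{r}\ \le\ y(I).
\]

Define $z_e=\min\{n_e,\ f(I_e)+y(I_e)\}$. By \eqref{eq:cover} and \eqref{eq:y} we have $b_e(r)\le z_e\le n_e$. The second part of \eqref{eq:cover} gives $n_e-z_e\le\sum_{i\in I_e}(1-y_i)$. Summing over the edges at a vertex $v$, whose sets $I_e$ are disjoint, yields
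\[
\sum_{e\ni v}z_e\ \le\ F+h\qquad\text{and}\qquad\sum_{e\ni v}(n_e-z_e)\ \le\ k-h .
\]
So the triple $(r,F+h,k-h)$ is feasible. Its cost \eqref{eq:twocost} equals $(1+q)F+k+g(h)$.
\end{proof}

\subsection{Many Blocks via Iterated Rounding}
We now prove Lemma \ref{lem:many}. No schedule of cost at most $T$ serves more than $T$ on an edge, so we may truncate all demands at $T$.

\subsubsection*{Lengths, Chunks, and Configurations}
Set $Q=1/\epsilon$, $\Lambda=1/\epsilon^2$, and $L=\Lambda+Q$. The block lengths $q_1<\dots<q_m=Q$ are defined by
\[
q_1=\epsilon,\qquad q_{j+1}=\min\{Q,\ q_j+\epsilon\lceil q_j\rceil\}.
\]
They are all multiples of $\epsilon$. Rounding a length $t\le Q$ up to the next $q_j$ increases $1+t$ by a factor of at most $1+\epsilon$. The lengths up to $1$ are $\epsilon,2\epsilon,\dots,1$. After that they grow by a factor of at least $1+\epsilon$ in each step but the last. Consequently
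\begin{equation}\label{eq:sum}
\sum_{j\in[m]}\frac{1+q_j}{q_j}\ =\ O\big(\epsilon^{-1}\log\tfrac1\epsilon\big).
\end{equation}

Cut each demand into \emph{chunks} of length $\Lambda$, of which the last may be shorter. A chunk $p$ has length $\ell_p$ and inherits the endpoints of its edge. A \emph{configuration} is a vector $a\in\mathbb{Z}_{\ge0}^m$ with $|a|:=\sum_ja_jq_j\le L$. It stands for taking $a_j$ slots from block $j$. The purpose of chunks is to keep $|a|$ bounded.

\subsubsection*{Chunk-to-Block Allocation LP}
The following LP chooses the block sizes $k_j\ge0$ together with a fractional choice $x_{p,a}\ge0$ of configurations.
\begin{equation}\tag{LP M}\label{lp:many}
\begin{aligned}
\max\quad \textstyle\sum_{p,a}\min\{\ell_p,|a|\}\,x_{p,a}&\\
\textstyle\sum_a x_{p,a}\ &=\ 1 &&\forall p &&(I)\\
\textstyle\sum_{p\ni v}\sum_a a_j\,x_{p,a}\ &\le\ k_j &&\forall v\in V,\ j\in[m]\quad &&(II)\\
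\textstyle\sum_j(1+q_j)\,k_j\ &\le\ (1+5\epsilon)\,T && &&(III)
\end{aligned}
\end{equation}
It has an equivalent compact formulation. For each chunk, take the acyclic digraph on $\{0,\epsilon,2\epsilon,\dots,L\}$ with arcs from $s$ to $s+q_j$. Add an arc of profit $\min\{\ell_p,s\}$ from every node $s$ to a sink. Paths from $0$ to the sink correspond to configurations, so $x_{p,\cdot}$ can be replaced by a unit flow. Solving this formulation and decomposing the flows gives an optimal solution of \ref{lp:many} with polynomial support, within the time allowed by Lemma \ref{lem:many}.

\begin{lemma}\label{lem:relax}
The optimum of \ref{lp:many} is at least $\THR(T)$.
\end{lemma}
\begin{proof}
Take a schedule of cost at most $T$, and let $s_e$ be the amount it serves on $e$. Cut each slot of length $t>Q$ into $\lceil t/Q\rceil$ slots of length at most $Q$. This creates at most $\epsilon T$ new slots. Then round all lengths up to block lengths. The cost is now at most $(1+\epsilon)^2T\le(1+3\epsilon)T$. Let $k_j$ be the number of slots of length $q_j$.

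Give each edge $e$ another $\lfloor s_e/\Lambda\rfloor$ slots of length $Q$. Since $\sum_{e\ni v}s_e\le T$ at every vertex, increasing $k_m$ by $T/\Lambda$ accounts for them. This costs $(1+Q)T/\Lambda\le2\epsilon T$, so $(III)$ holds.

Next, hand the slots of $e$ to its chunks in order. Each chunk takes slots until their total length reaches its own length or no slots are left. A chunk overshoots by less than $Q$, so it receives a configuration. These configurations satisfy $(I)$ and $(II)$.

It remains to check that the chunks of $e$ contribute at least $s_e$ to the objective. This is clear if all of them are covered. Otherwise the slots run out after some number $n$ of chunks of length $\Lambda$ are covered. If $n>\lfloor s_e/\Lambda\rfloor$, the contribution is at least $n\Lambda>s_e$. If not, it is at least the total slot length minus the overshoot, which is at least $s_e+Q\lfloor s_e/\Lambda\rfloor-nQ\ge s_e$.
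\end{proof}

\subsubsection*{LP Rounding}
Start from an optimal solution with polynomial support. Fix the values $k_j$, discard $(III)$, and call the variables in the support \emph{live}. All other variables are fixed at zero. Repeat the following steps.
\begin{enumerate}
\item Fix each live variable of value $0$ or $1$ at that value, so that it is no longer live. Stop if no live variable remains.
\item Delete each constraint $(v,j)$ of type $(II)$ whose \emph{live load}
\[\sum_{p\ni v}\ \sum_{a:\ x_{p,a}\text{ live}}a_jq_j\]
is at most $4L$.
\item Move to an optimal vertex of the remaining LP in the live variables.
\end{enumerate}
This is the scheme of \cite{RS25}, except that we weight the variables of a constraint by time instead of counting them. The current solution is feasible in Step 3, so the objective never decreases.

\subsubsection*{Termination and Overload}
\begin{lemma}\label{lem:round}
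After polynomially many iterations, the procedure stops at an integral solution of $(I)$. The left side of each constraint $(v,j)$ of type $(II)$ is then at most $k_j+4L/q_j$.
\end{lemma}
\begin{proof}
Suppose that $N\ge1$ variables are live after Step 2. They are all fractional, so a constraint of type $(I)$ that contains one of them contains at least two. There are thus at most $N/2$ such constraints.

A live variable $x_{p,a}$ contributes $|a|\le L$ to the live loads at each endpoint of $p$. The live loads therefore sum to at most $2LN$. Each surviving constraint of type $(II)$ has live load greater than $4L$, so fewer than $N/2$ survive. In total there are fewer than $N$ constraints, and the vertex found in Step 3 has a zero entry. Hence the number of live variables decreases in every iteration.

A constraint of type $(II)$ that is never deleted holds at the end. If $(v,j)$ is deleted, then it holds at that moment, so the variables fixed so far contribute at most $k_j$ to it. The variables that are still live end with values at most $1$. They contribute at most the live load divided by $q_j$, which is at most $4L/q_j$.
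\end{proof}

The algorithm $\MB^\epsilon$ solves \ref{lp:many}, rounds the solution, and realizes the resulting allocation.

\lemmany*
\begin{proof}
Give each edge the sum of the configurations selected for its chunks. By Lemma \ref{lem:round} and Theorem \ref{thm:koenig}, block $j$ can be realized with at most $k_j+4L/q_j$ slots. The amount served is at least the final objective value, which is at least $\THR(T)$ by Lemma \ref{lem:relax}. By $(III)$ and \eqref{eq:sum}, the cost is at most
\[
\sum_j(1+q_j)k_j+4L\sum_j\frac{1+q_j}{q_j}\ \le\ (1+5\epsilon)\,T+O\big(\epsilon^{-3}\log\tfrac1\epsilon\big).\qedhere
\]
\end{proof}

\section{Asymptotic $1+\epsilon$ Approximation}\label{sec:asym}
We return to an arbitrary delay $d$. The running time in Lemma \ref{lem:many} depends on $T/d$, and we first remove this dependence by increasing the delay.

\begin{lemma}\label{lem:poly}
Let $1/\epsilon\ge2$ be an integer and $T>0$. In time polynomial in the input size and $1/\epsilon$, one can find a schedule that serves at least $\THR(T)$ and costs at most
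\[(1+O(\epsilon))\,T+O\big(\epsilon^{-3}\log\tfrac1\epsilon\big)\cdot d.\]
Each of its slots costs $O(d/\epsilon+\epsilon T)$.
\end{lemma}
\begin{proof}
Some schedule attaining $\THR(T)$ has at most $|E|$ slots. To see this, keep the matchings of any such schedule, and minimize their total length subject to serving at least the same amount on every edge. This LP has $|E|$ constraints, so an optimal vertex uses at most $|E|$ of the matchings. Neither the total length nor the number of slots increases.

Let $d'=\max\{d,\ \epsilon^5T/|E|\}$ and $T'=T+|E|(d'-d)\le(1+\epsilon^5)T$. Under the delay $d'$, the schedule above costs at most $T'$. Since $T'/d'\le2|E|/\epsilon^5$, we can run $\MB^\epsilon$ with delay $d'$ and budget $T'$ in the claimed time. Returning to the delay $d$ does not increase the cost of its output. Both bounds now follow from Lemma \ref{lem:many} and $d'\le d+\epsilon^5T$.
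\end{proof}

\thmasym*
\begin{proof}
Choose $\epsilon'$ to be a sufficiently small constant multiple of $\epsilon$, adjusted so that $1/\epsilon'$ is an integer. Apply Lemma \ref{lem:poly} with $\epsilon'$ to the budgets $T=(1+i\epsilon')(W+d\Delta)$ for $i=0,\dots,1/\epsilon'$. Return the cheapest complete schedule among the outputs.

By \eqref{eq:simple}, one of these budgets satisfies $\OPT\le T\le(1+\epsilon')\OPT$. For this budget $\THR(T)=\sum_ew_e$, so the output is complete. Its cost is at most $(1+O(\epsilon'))\OPT+O(\epsilon^{-3}\log\frac1\epsilon)\cdot d$.
\end{proof}

\section{Appendix}

\subsection{Throughput in a Fixed Window}
Lemma \ref{lem:poly} handles long windows. For short windows we guess the slot lengths and round an LP, as in \cite{SSY19}. We keep track of how the loss depends on the number of slots, using a product estimate from \cite{AS04}.

\begin{lemma}\label{lem:short}
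Fix an integer $k_0\ge2$ and $\eta\in(0,1)$. On instances with $T\le k_0d$, throughput can be approximated in polynomial time within the factor $(1-\eta)\beta$, where $\beta=1-(1-1/k_0)^{k_0}$.
\end{lemma}
\begin{proof}
We may assume $\THR(T)>0$. Guess the number $k\le k_0$ of slots in an optimal schedule, and let $\Theta=T-kd>0$. Multiply the optimal lengths by $1-\eta$ and round them up to multiples of $\eta\Theta/k$. The resulting lengths $t_1,\dots,t_k$ sum to at most $\Theta$, and with the optimal matchings they serve at least $(1-\eta)\THR(T)$. There are only constantly many such vectors of lengths, so we can try them all.

Let $u_{e,i}=\min\{1,t_i/w_e\}$. By linear programming, find fractional matchings $x^1,\dots,x^k$ that maximize
\[
\Psi(x)=\sum_ew_e\min\Big\{1,\sum_iu_{e,i}x^i_e\Big\}.
\]
For integral $x$, the value $\Psi(x)$ is the amount served. Hence the maximum is at least $(1-\eta)\THR(T)$. Define also
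\[
\Phi(x)=\sum_ew_e\Big(1-\prod_i\big(1-u_{e,i}x^i_e\big)\Big).
\]
For $y\in[0,1]^k$ with sum $s$, the inequality of arithmetic and geometric means and concavity give
\[
\min\{1,s\}\ \ge\ 1-\prod_i(1-y_i)\ \ge\ 1-(1-s/k)^k\ \ge\ \big(1-(1-1/k)^k\big)\min\{1,s\}.
\]
Since $(1-1/k)^k$ increases with $k$, we obtain $\Psi\ge\Phi\ge\beta\Psi$.

The function $\Phi$ is affine in each $x^i$, and the bipartite matching polytope is integral. We can therefore replace $x^1,\dots,x^k$ one after another by matchings without decreasing $\Phi$. The resulting schedule serves at least $\beta(1-\eta)\THR(T)$.
\end{proof}

\thmthr*
\begin{proof}
For a), apply Lemma \ref{lem:poly} with $\epsilon'$ a sufficiently small constant multiple of $\epsilon$. If $C$ is large enough, the output costs at most $(1+\epsilon/2)T$, and each slot costs at most $\epsilon T/2$. Distribute the amount served on each edge among the slots containing it, crediting no slot with more than its length for that edge. Any subset of the slots then serves at least its total credit.

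Sort the slots by decreasing ratio of credit to cost, and keep the longest prefix of cost at most $T$. Either we keep all slots, or the prefix costs at least $(1-\epsilon/2)T$. In both cases it holds at least a fraction $\frac{1-\epsilon/2}{1+\epsilon/2}\ge1-\epsilon$ of the credit.

For b), part a) with $\epsilon=\frac13$ gives a constant $k_0$ such that the ratio $\frac23>1-1/e$ is attained whenever $T>k_0d$. The remaining instances are covered by Lemma \ref{lem:short}. Its constant $\beta$ is strictly greater than $1-1/e$, and so is $(1-\eta)\beta$ for a small enough constant $\eta$.
\end{proof}

\subsection{Integral Slot Lengths}
Suppose that the demands and $d$ are integers and that slot lengths must be integers as well. Rounding up the lengths in the schedule of Theorem \ref{thm:main} adds less than $1$ to each slot, and each slot costs at least $d$. This gives the ratio $1.63\,(1+1/d)$, which is below $1.87$ for $d\ge7$.

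For $d\le6$, use a single block of length $d+1$. Integrality gives $\lceil w_e/(d+1)\rceil\le(w_e+d)/(d+1)$, so the cost is at most $\frac{2d+1}{d+1}(W+d\Delta)$. By \eqref{eq:simple} this recovers the ratio $2-\frac1{d+1}$ of \cite{AABM05}, which is at most $\frac{13}{7}<1.87$. The cheaper of the two schedules is thus a $1.87$-approximation for every $d$.

\end{document}
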